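\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\Rre}{Re}
\DeclareMathOperator{\Iim}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Rational phases and Schr\"odinger phase retrieval]{Rational phases and phase retrieval for the free Schr\"odinger equation in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ and $v$ be nonzero solutions of the free Schr\"odinger equation on $\R^n$ with $|u|=|v|$ at all times. Under a mild Sobolev condition on the initial datum and its Fourier transform, we prove that $v/u$ is a rational function of space and time. For Schwartz data we bound its degree sharply and show that $|u|$ determines $u$ up to finitely many choices and a constant phase. In $\R^3$, a compactly supported datum is determined up to a constant phase unless its support has an axis of rotational symmetry.
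\end{abstract}
\maketitle

\section{Introduction and Main Theorems}

A wave function is not determined by its distributions of position and momentum. This is the classical negative answer to Pauli's problem. Much more information is available if the position of a free particle is observed at every time. Given $f\in L^2(\R^n)$, we call $g\in L^2(\R^n)$ a \emph{partner} of $f$ if the solutions
\[
u=e^{it\Delta/2}f,\qquad v=e^{it\Delta/2}g
\]
satisfy $|u(\cdot,t)|=|v(\cdot,t)|$ for every $t\in\R$. A partner is \emph{trivial} if it is a constant multiple of $f$.

Following a question of Vega, Jaming \cite[Problem 3]{J14} asked whether all partners are trivial and, failing that, whether they are trivial for $f$ in a given class. He proved uniqueness for $n=1$; see also \cite{J25}. Fang and Hou \cite{FH} showed that finitely many times do not suffice, even on the line. In higher dimensions, Pineau, Ramos and Taylor \cite{PRT} proved that uniqueness fails for every $n\ge2$, using Gaussian vortices of opposite charge. The failure for $n=2$ is also known in optics \cite{GSG}, where Gureyev, Roberts and Nugent \cite{GRN} traced it to the zeros of the intensity.

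These examples leave open how far uniqueness can fail when $n\ge 2$. What form can a partner take? Can there be infinitely many? Which supports force uniqueness? We answer the first question in every dimension under a mild regularity assumption, the second for Schwartz data in every dimension, and the third for compact supports in $\R^3$.

Throughout the paper we fix
\[
s>\frac{n}{2(n+1)},
\]
and $\overline P$ denotes the polynomial obtained from $P$ by conjugating the coefficients.

\begin{theorem}\label{rational}
Let $f\neq0$ with $f,\widehat f\in H^s(\R^n)$, and let $g$ be a partner of $f$. There is a polynomial $P(x,t)$, relatively prime to $\overline P$, such that
\begin{equation}\label{flip}
v=\frac{\overline P}{P}\,u .
\end{equation}
\end{theorem}

One can take $s<1/2$. The theorem therefore covers all states of finite variance and finite kinetic energy, as well as smooth functions cut off sharply to a bounded Lipschitz domain. We call the total degree $d$ of $P$ the \emph{degree} of the partner. The trivial partners are those of degree zero.

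\begin{theorem}\label{finite}
Let $f\ne0$ be a Schwartz function on $\R^n$. Up to constant factors, $f$ has only finitely many partners. The degree of each of them satisfies
\begin{equation}\label{degree}
d\le \frac{\|xf\|_2\,\|\nabla f\|_2}{\|f\|_2^2}-\frac n2 .
\end{equation}
\end{theorem}

Thus $f$ has only trivial partners if its uncertainty product exceeds the Heisenberg minimum $n/2$ by less than $1$. For every $n\ge2$ and every $d$, the pair $(x_1\pm ix_2)^de^{-|x|^2/2}$ gives equality in \eqref{degree}.

\begin{theorem}\label{support}
Let $f\in H^s(\R^n)$ be nonzero, with compact support $K$.
\begin{enumerate}
\item[(a)] If the convex hull of $K$ is a polytope, then every partner of $f$ is trivial.
\item[(b)] Let $n=3$, and suppose that $f$ has a nontrivial partner $g$. Then $g(x)=\sigma_0(x-c)f(x)$ for some $c\in\R^3$ and some rational function $\sigma_0$ homogeneous of degree zero. Moreover, $K$ is invariant under all rotations about some line through $c$.
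\end{enumerate}
\end{theorem}

The condition on $K$ in (b) is sharp, by Remark \ref{sharp}.

Formula \eqref{flip} is an analogue of the zero flipping of Akutowicz \cite{A} and Walther \cite{W} in Fourier phase retrieval, with the difference that only an algebraic set of zeros can be flipped. To prove it we reflect $v/u$ along complex lines, spread the extension by the continuity principle, and conclude by compactness. Baracco and Fassina \cite{BF} use a scheme of this kind to test holomorphic extension from the sphere. Theorem \ref{finite} rests on an orthogonality relation for $P$, and Theorem \ref{support} on Holmgren's theorem and the geometry of normal lines.

\section{Free Waves in Complex Time}

This section collects the facts on free solutions that we need, together with an extension lemma. We use the unitary Fourier transform, write $\jp{x}=(1+|x|^2)^{1/2}$, and set $\HH=\{t\in\C:\Iim t<0\}$. For $f\in L^2$ the formula
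\begin{equation}\label{integral}
u(x,t)=(2\pi)^{-n/2}\int e^{i(x\cdot\xi-t|\xi|^2/2)}\widehat f(\xi)\,d\xi
\end{equation}
defines a holomorphic function on $\C^n\times\HH$. For $\eta\in\R^n$, the solution with datum $e^{-i\eta\cdot x}f$ is the Galilean transform
\begin{equation}\label{galilei}
e^{-i\eta\cdot x-it|\eta|^2/2}\,u(x+t\eta,t).
\end{equation}
We denote by $\widetilde u$ the solution with datum $\widehat f$. It satisfies
\begin{gather}
\widetilde u(x,t)=(2\pi)^{-n/2}\int e^{-i(x\cdot y+t|y|^2/2)}f(y)\,dy,\label{tilde}\\
u(x,t)=(it)^{-n/2}e^{i\,x\cdot x/2t}\,\widetilde u(x/t,-1/t).\label{inversion}
\end{gather}
The last identity holds on $\C^n\times\HH$, and also in $L^2$ for real $t\ne0$.

The next two propositions are consequences of standard results.

\begin{proposition}\label{sym}
If $g$ is a partner of $f$, then $\widehat g$ is a partner of $\widehat f$. If $f,\widehat f\in H^s$, then $g,\widehat g\in H^s$. If $f$ is a Schwartz function, so is $g$.
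\end{proposition}

\begin{proof}
By \eqref{inversion} we have $|\widetilde u|=|\widetilde v|$ at all real times $t\neq0$, and by $L^2$ continuity also at $t=0$. The other assertions follow from $|g|=|f|$ and $|\widehat g|=|\widehat f|$.
\end{proof}

\begin{proposition}\label{boundary}
Let $f\in H^s$ and $t_0\in\R$. For almost every $x\in\R^n$, the holomorphic function $u(x,\cdot)$ on $\HH$ has boundary values $u(x,t)$ at almost every real $t$, and it tends to $u(x,t_0)$ as $t\to t_0$ in $\HH$.
\end{proposition}

\begin{proof}
The function $u(\cdot,t)/(t-i)$ belongs to the Hardy space $H^2(\HH;L^2(\R^n))$. By the theorems of Paley--Wiener and Fubini, for almost every $x$ the function $u(x,t)/(t-i)$ lies in the scalar Hardy space and has the stated boundary values. It is the Poisson integral of those values.

For data in $H^s$ with $s>n/(2n+2)$, the solution $u(x,t)$ converges to $u(x,t_0)$ for almost every $x$ as $t\to t_0$ through real values. This is due to Carleson \cite{C} for $n=1$, Du, Guth and Li \cite{DGL} for $n=2$, and Du and Zhang \cite{DZ} for $n\ge3$. A Poisson integral is continuous at each point of continuity of its boundary function.
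\end{proof}

We use two forms of Levi's extension theorem (see \cite{JP}). A meromorphic function on a domain in $\C^N$ extends meromorphically to the envelope of holomorphy of the domain. A meromorphic function also extends across any analytic set of codimension at least two. We write $D(a,r)$ for the open disc with center $a$ and radius $r$.

\begin{lemma}\label{extension}
Let $u,v$ be holomorphic on $\C^n\times\HH$, let $t_0\in\R$ and $r>0$, and let $E\subset\R^n$ have positive outer measure. Suppose that for each $x\in E$ the function $u(x,\cdot)$ has no zeros in $D(t_0,r)\cap\HH$, and that $v(x,\cdot)/u(x,\cdot)$ extends holomorphically to $D(t_0,r)$. Then $v/u$ extends meromorphically to $\C^n\times D(t_0,r/4)$.
\end{lemma}

\begin{proof}
Put $t_1=t_0-ir/4$. Choose a ball $B\subset\C^n$ such that $E\cap B$ has positive outer measure and $u(\cdot,t_1)$ has no zeros on $\overline B$. Expand
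\[
\frac vu=\sum_{k\ge0}c_k(x)(t-t_1)^k,\qquad x\in B.
\]
The plurisubharmonic functions $k^{-1}\log|c_k|$ are uniformly bounded above, and their upper limit $\phi$ is at most $-\log(3r/4)$ on $E\cap B$. By \cite[Theorem 7.1]{BT}, $\phi$ equals its upper semicontinuous regularization outside a pluripolar set. Such a set meets $\R^n$ in a null set. Hence the regularization is less than $-\log(r/2)$ on some polydisc $U\subset B$. By Hartogs' lemma the series converges locally uniformly on $U\times D(t_1,r/2)$.

With $D=D(t_0,r/4)$, we have extended $v/u$ to
\[
G=(U\times D)\cup\big(\C^n\times(D\cap\HH)\big).
\]
Expand a holomorphic function on $G$ in a power series in $x$ about the center of $U$. The negative logarithm of its Hartogs radius is subharmonic in $t\in D$ and equals $-\infty$ on $D\cap\HH$, so it is identically $-\infty$. The envelope of holomorphy of $G$ is therefore $\C^n\times D$, and Levi's theorem applies.
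\end{proof}

\section{Proof of Theorem \ref{rational}}

\begin{proof}
The quotient $\Theta=v/u$ is meromorphic on $\C^n\times\HH$. We extend it first to $\C^{n+1}$ and then to $\PP^{n+1}$.

Fix $t_0\in\R$. Since $\|u(\cdot,t_0)\|_2=\|f\|_2$, the set where $u(x,t_0)\ne0$ has positive measure. By Propositions \ref{sym} and \ref{boundary}, for almost every $x$ in this set there is an $r(x)>0$ with the following property. On $D(t_0,r(x))\cap\HH$ the functions $u(x,\cdot)$ and $v(x,\cdot)$ are bounded and bounded away from zero, and their boundary values on the real diameter have equal modulus almost everywhere.

The bounded harmonic function $\log|\Theta(x,\cdot)|$ then extends continuously by zero to the open diameter. By Schwarz reflection, $\Theta(x,\cdot)$ extends holomorphically to $D(t_0,r(x))$.

For some $r>0$ the set $E=\{x:r(x)\ge r\}$ has positive outer measure. Lemma \ref{extension} extends $\Theta$ to $\C^n\times D(t_0,r/4)$. The identity
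\begin{equation}\label{reflect}
\Theta(x,t)\,\overline{\Theta(\bar x,\bar t)}=1
\end{equation}
holds for almost every $x\in E$, and hence identically. Since $t_0$ was arbitrary, \eqref{reflect} continues $\Theta$ meromorphically to all of $\C^{n+1}$.

By Proposition \ref{sym}, the same argument applies to $\widetilde\Theta=\widetilde v/\widetilde u$. Formula \eqref{inversion} gives
\[
\Theta(x,t)=\widetilde\Theta(x/t,-1/t).
\]
Let $[z:\tau_0:\tau_1]$ be homogeneous coordinates on $\PP^{n+1}$. The functions $\Theta(z/\tau_0,\tau_1/\tau_0)$ and $\widetilde\Theta(z/\tau_1,-\tau_0/\tau_1)$ define a single meromorphic function outside $\{\tau_0=\tau_1=0\}$. This set has codimension two. The function therefore extends to $\PP^{n+1}$, and so it is rational.

Write it as $A/B$ with relatively prime forms of the same degree $d$. By \eqref{reflect} we have $A\overline A=B\overline B$, so $A$ is a unimodular constant times $\overline B$. For a suitable constant multiple $\mathbf P$ of $B$, the quotient is $\overline{\mathbf P}/\mathbf P$. Put $P(x,t)=\mathbf P(x,1,t)$. Then $Pv=\overline Pu$ on $\C^n\times\HH$, and at each real time by passage to the limit in $L^2_{\rm loc}$.
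\end{proof}

\begin{remark}\label{facts}
We record three facts for later use.
\begin{itemize}
\item The form $\mathbf P$ has no nonconstant real factor. Hence $P$ has total degree $d$, and $P(\cdot,t)\not\equiv0$ for each real $t$.
\item The polynomial belonging to the pair $\widehat f,\widehat g$ is $\widetilde P(x,t)=\mathbf P(x,-t,1)$.
\item The function $w=u/P=v/\overline P$ is holomorphic on $\C^n\times\HH$, because $\{P=\overline P=0\}$ has codimension at least two.
\end{itemize}
\end{remark}

\section{Proof of Theorem \ref{finite}}

In this section $f$ is a Schwartz function and $g$ is a partner of degree $d\ge1$. For $x,y\in\R^n$ and $h=-\Iim t>0$, integration by parts in \eqref{integral} gives
\begin{equation}\label{schwartz}
|\partial_t^ku(x+iy,t)|\le C_{k,N}\,(1+|y|+|t|)^N\jp{x}^{-N}e^{|y|^2/2h}.
\end{equation}
For $y=0$ the estimate persists on $\overline\HH$. The same estimate holds for $v$.

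We call $P$ \emph{normalized} if the coefficient of $t^d$ is $1$. For a generic $\eta\in\R^n$, the coefficient of $t^d$ in $P(x+t\eta,t)$ is nonzero. Thus \eqref{galilei} reduces any partner to the normalized case, after multiplying $g$ by a constant phase.

\begin{lemma}\label{bounds}
If $P$ is normalized, then for every $N$,
\begin{equation}\label{b1}
|u|^2\le C_N\jp{t}^N\jp{x}^{-N}|P|\qquad\text{on }\R^n\times\overline\HH,
\end{equation}
where $C_N$ depends only on $f$, $d$ and $N$. For any $P$, the functions $|u|^2/|P|$ and $|u|\,|\nabla_xP|/|P|$ are $O(\jp{x}^{-N})$ on the real set $\{P\ne0\}$, locally uniformly in $t$.
\end{lemma}

\begin{proof}
By continuity, it suffices to consider those $x\in\R^n$ for which $P(x,\cdot)$ and $\overline P(x,\cdot)$ have no common root. In particular they have no real root. Write $P(x,\cdot)=p_-p_+$, where the monic polynomials $p_-$ and $p_+$ have their roots in the lower and upper half-planes, respectively. On $\HH$, the function $u(x,\cdot)$ is divisible by $p_-$, and $v(x,\cdot)$ is divisible by $\overline{p_+}$.

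If a holomorphic function $\varphi$ vanishes at $\zeta_1,\dots,\zeta_k$, then $\varphi(t)/\prod_j(t-\zeta_j)$ is a divided difference of $\varphi$. It is therefore bounded by the supremum of $|\varphi^{(k)}|$ on the convex hull of $t,\zeta_1,\dots,\zeta_k$. We apply this to the roots within distance $1$ of $t$; the other roots contribute factors of modulus at least $1$. For $t\in\overline\HH$ we obtain
\[
|u/p_-|\le C_N\jp{t}^N\jp{x}^{-N},\qquad
|v/\overline{p_+}|\le C:=\int\jp{\xi}^{2d}|\widehat f|\,d\xi,
\]
where we used $|\widehat g|=|\widehat f|$.

On the real axis, $|u/p_+|=|v/\overline{p_+}|\le C$. Since $u/p_+$ is bounded and holomorphic on $\HH$, it satisfies the same bound there. Multiplying the bounds for $u/p_-$ and $u/p_+$ proves \eqref{b1}. The assertion on $|u|^2/|P|$ for general $P$ follows from \eqref{galilei}.

Finally, $\partial_tP/P=\sum_\zeta(t-\zeta)^{-1}$, whether or not $P$ is normalized. At each root $\zeta$, either $u(x,\zeta)=0$ or $v(x,\bar\zeta)=0$. The same argument with $k=1$ shows that $|u|\,|\partial_tP|/|P|$ decays rapidly in $x$ for real $t$. By \eqref{galilei} we may replace $\partial_t$ by $\partial_t+\partial_{x_j}$. Subtraction gives the last assertion.
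\end{proof}

\begin{lemma}\label{orth}
For every $t\in\R$ and every polynomial $R(x)$ of degree less than $d$,
\begin{equation}\label{orthogonality}
\Phi(t):=\int_{\R^n}\frac{R(x)}{P(x,t)}\,|u(x,t)|^2\,dx=0 .
\end{equation}
\end{lemma}

\begin{proof}
The statement is invariant under \eqref{galilei}, so we assume that $P$ is normalized. For $0<\delta<1$ and $t\in\R$, put
\[
\Phi_\delta(t)=\int R(x)\,w(x,t-i\delta)\,\overline{u(x,t-i\delta)}\,dx .
\]
By \eqref{b1} and dominated convergence, $\Phi$ is continuous and $\Phi_\delta\to\Phi$ pointwise, with a polynomial bound independent of $\delta$. Hence $\Phi_\delta\to\Phi$ as tempered distributions.

We claim that $\Phi_\delta$ extends holomorphically to $\HH$ with polynomial growth. For a monic polynomial $p$ of degree $d$ and a function $\varphi$ holomorphic near $\overline{D(t,\varepsilon)}$, Jensen's formula gives
\[
|\varphi(t)|\le\varepsilon^{-d}\max_{|\zeta-t|=\varepsilon}|p(\zeta)\varphi(\zeta)|.
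\]
Take $\varepsilon=\delta/2$. For $t\in\overline\HH$ and $h=-\Iim t$, estimate \eqref{schwartz} yields
\[
|w(x+iy,t-i\delta)|\le C_{\delta,N}(1+|y|+|t|)^N\jp{x}^{-N}e^{|y|^2/(2h+\delta)} .
\]
Let $m(\xi,t)$ be the Fourier transform of $R\,w(\cdot,t-i\delta)$. Moving the contour of integration to $y=-(h+\delta/2)\xi$, we find, for some $M$,
\[
|m(\xi,t)|\le C_\delta\jp{t}^M\jp{\xi}^Me^{-(2h+\delta)|\xi|^2/4}.
\]
For real $t$, Plancherel's theorem gives
\[
\Phi_\delta(t)=\int e^{it|\xi|^2/2}\,m(\xi,t)\,e^{-\delta|\xi|^2/2}\,\overline{\widehat f(\xi)}\,d\xi .
\]
Since $|e^{it|\xi|^2/2}|=e^{h|\xi|^2/2}$, this formula defines the claimed extension.

It follows that the Fourier transform of $\Phi_\delta$, and hence that of $\Phi$, is supported in $(-\infty,0]$. Now
\[
\overline{\Phi(t)}=\int\frac{\overline R}{\overline P}\,|v|^2\,dx ,
\]
so the same argument applies to $\overline\Phi$, with $u$ and $v$ exchanged. The Fourier transform of $\Phi$ is thus supported at the origin, and $\Phi$ is a polynomial.

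By \eqref{inversion}, for $t\ne0$,
\[
\Phi(t)=\int t^{-d}R(tx)\,\frac{|\widetilde u(x,-1/t)|^2}{\widetilde P(x,-1/t)}\,dx .
\]
Lemma \ref{bounds}, applied to $\widehat f$ and $\widehat g$, shows that this is $O(1/|t|)$ as $|t|\to\infty$. Hence $\Phi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
We begin with \eqref{degree}. We use the ground state substitution familiar from Hardy's inequality. All functions are evaluated at $t=0$, so that $f=Pw$ and $g=\overline Pw$ on $\{P\ne0\}$. For $\lambda>0$ let
\[
Y=\Big(\Rre\frac{\nabla P}{P}-\lambda x\Big)|f|^2 .
\]
Expanding the squares gives, on $\{P\ne0\}$,
\begin{multline}\label{square}
\tfrac12\big(|\nabla f|^2+|\nabla g|^2\big)+\lambda^2|x|^2|f|^2\\
=|P|^2|\nabla w+\lambda xw|^2+\dv Y
+\Big(\lambda n+\Rre\frac{2\lambda\,x\cdot\nabla P-\Delta P}{P}\Big)|f|^2 .
\end{multline}
By Lemma \ref{bounds}, $f$ vanishes on the real zeros of $P$, and $Y$ extends continuously by zero across them. The same lemma shows that $Y$ and its first derivatives are bounded and decay rapidly on $\{P\neq0\}$. Almost every line parallel to a coordinate axis contains only finitely many zeros of $P$. Integrating along these lines, we get $\int\dv Y=0$.

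The polynomials $\Delta P$ and $x\cdot\nabla P-d\,P$ have degree less than $d$. By Lemma \ref{orth}, the last term of \eqref{square} has integral $\lambda(n+2d)\|f\|_2^2$. Since $\|\nabla g\|_2=\|\nabla f\|_2$, we conclude that
\[
\|\nabla f\|_2^2+\lambda^2\|xf\|_2^2\ge\lambda(n+2d)\|f\|_2^2 .
\]
Optimizing in $\lambda$ proves \eqref{degree}.

Suppose now that $f$ has infinitely many pairwise nonproportional partners. By \eqref{degree} we may take them all of one degree $d\ge1$. Their polynomials $P_k$ are pairwise nonproportional. After rescaling and passing to a subsequence, they converge to some $P_\infty\ne0$.

Translate in space and time so that $P_\infty(0,0)\ne0$, and then replace all data by their Fourier transforms. By Remark \ref{facts}, the new limit polynomial has a nonzero coefficient of $t^d$. We may thus assume that $P_\infty$ and all the $P_k$ are normalized.

The constants in \eqref{b1} do not depend on $k$. Hence \eqref{orthogonality} holds for $P_\infty$ at any real time for which $P_\infty(\cdot,t)\not\equiv0$. If $P_\infty$ had degree less than $d$ in $x$, the choice $R=P_\infty(\cdot,t)$ would give $f=0$. So $P_\infty$ has degree $d$ in $x$.

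Factor each $P_k$ into irreducible polynomials that are monic in $t$. Their coefficients are bounded independently of $k$. Along a subsequence, the factors have fixed degrees and converge, and one sequence $Q_k$ of factors consists of distinct polynomials.

Because $P_\infty$ has degree $d$ in $x$, the limit $Q_\infty$ has degree in $x$ equal to its total degree. Thus $Q_\infty(\cdot,-i)$ is nonconstant and has a zero $x_*\in\C^n$. By Hurwitz's theorem, the distinct irreducible hypersurfaces $\{Q_k=0\}$ accumulate at $(x_*,-i)$. But $u$ vanishes on their intersections with $\C^n\times\HH$, and the components of the zero set of $u$ are locally finite there. This contradiction completes the proof.
\end{proof}

\section{Proof of Theorem \ref{support}}

Let $f\in H^s$ have compact support $K$, and let $g$ be a nontrivial partner. Since $\widehat f\in H^s$, Theorem \ref{rational} gives $g=\sigma f$, where
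\[
\sigma=\overline P(\cdot,0)/P(\cdot,0)
\]
is a nonconstant rational function.

\begin{lemma}\label{normal}
Let $\eta\in\R^n$ with $P(\eta,0)\ne0$, and let $y$ be a point of $K$ nearest to $\eta$ or farthest from $\eta$. Then
\begin{equation}\label{tangent}
(\eta-y)\cdot\nabla\sigma(\eta)=0 .
\end{equation}
If $y\ne\eta$, then $\sigma$ is constant on the line through $\eta$ and $y$.
\end{lemma}

\begin{proof}
We use Holmgren's theorem in the following form \cite[Theorem 8.6.5]{H}. Suppose that $L\mu=0$, where $L$ has analytic coefficients and $\mu$ is a distribution. If a real linear function with differential $\zeta\ne0$ attains its maximum or minimum over $\supp\mu$ at a point $q$, then the principal symbol of $L$ vanishes at $(q,\zeta)$.

Let $\mu$ be the image of the measure $f(y)\,dy$ under $y\mapsto(y,|y|^2/2)\in\R^{n+1}$. By \eqref{tilde}, $\widetilde u$ is a constant multiple of the Fourier transform of $\mu$. Both $\widetilde u$ and $\widetilde\Theta\widetilde u$ solve the Schr\"odinger equation, so
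\[
\widetilde P^{\,3}\Big(\nabla\widetilde\Theta\cdot\nabla\widetilde u+\big(i\partial_t\widetilde\Theta+\tfrac12\Delta\widetilde\Theta\big)\widetilde u\Big)=0 .
\]
The coefficients here are polynomials of degree at most $3d-1$, and $\widetilde P^{\,3}\Delta\widetilde\Theta$ has degree at most $3d-2$. The inverse Fourier transform is therefore an equation $L\mu=0$ of order at most $3d-1$, with coefficients affine in $y$.

The leading homogeneous part of $\widetilde P$ is $p(x,t)=\mathbf P(x,-t,0)$, and $\overline p/p=\sigma(-x/t)$. The symbol of order $3d-1$ of $L$, at the covector $(x,t)$, is thus
\[
i\,p(x,t)^3\,(\partial_t-y\cdot\nabla_x)\big[\sigma(-x/t)\big].
\]
At $(x,t)=(\eta,-1)$ it equals $iP(\eta,0)^3\,(\eta-y)\cdot\nabla\sigma(\eta)$. On $\supp\mu$, the linear function with differential $(\eta,-1)$ equals $(|\eta|^2-|y-\eta|^2)/2$. Holmgren's theorem now gives \eqref{tangent}.

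The point $y$ remains nearest when $\eta$ moves toward it, and remains farthest when $\eta$ moves away from it. Hence $\sigma$ is constant on a segment of the line, and so on the whole line.
\end{proof}

\begin{proof}[Proof of Theorem \ref{support}]
For (a), note that each vertex $y$ of the polytope is the farthest point of $K$ for a nonempty open set of points $\eta$. Then \eqref{tangent} holds identically in $\eta$ for every vertex. The vertices affinely span $\R^n$, since $K$ has positive measure. Hence $\nabla\sigma=0$, a contradiction.

We turn to (b). Let $I\subset\R^3$ be the set of real points of indeterminacy of $\sigma$. It is algebraic, of dimension at most one. Outside $I$ we can write locally $\sigma=e^{i\chi}$ with $\chi$ real analytic, and $\nabla\chi$ is rational. Let $\mathrm{II}$ be the restriction of the Hessian of $\chi$ to $\ker d\chi$. Every line contained in a level surface has a direction that is null for $\mathrm{II}$. Put
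\[
\delta(\eta)=\min_{y\in K}|\eta-y|,\qquad S(\eta)=\max_{y\in K}|\eta-y| .
\]
By Lemma \ref{normal}, $\nabla S$ is such a direction almost everywhere, and so is $\nabla\delta$ almost everywhere off $K$. Almost everywhere on $K$ we have $\nabla\delta=0$.

\smallskip
\emph{Case 1: $\mathrm{II}\equiv0$.} Near a regular point the level surfaces are pieces of planes, and $\sigma$ is constant on the whole of each plane. Two of these planes can meet only along a line of $I$, and $I$ contains finitely many lines. So infinitely many of the planes are parallel, or infinitely many contain a common line. As $\sigma$ is rational, it is accordingly a function of one linear coordinate or a function of the angle $\vartheta$ about that line.

In the first case $\delta$ would be invariant under translations in one direction, which is impossible. In the second case $\partial_\vartheta\delta=0$ almost everywhere. Then $K=\{\delta=0\}$ is invariant under rotations about the line, and $\sigma$ is homogeneous of degree zero about any of its points.

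\smallskip
\emph{Case 2: $\mathrm{II}\not\equiv0$.} Outside a proper algebraic set, the real null directions of $\mathrm{II}$ form locally at most two analytic line fields. Hence on some ball there is an analytic unit vector field $e$, tangent to the level surfaces, with $e=\nabla S$ on a set of positive measure.

The function $S$ is convex. By Alexandrov's theorem, $De=\nabla^2S$ at almost every point of that set. At those points $De$ is symmetric, and it is at least $1/S$ on $e^\perp$, by comparison with the distance to the farthest point. By analyticity, $De$ is symmetric on the whole ball. So $e$ is the unit normal field of a family of parallel surfaces, and its integral curves are lines.

After shrinking the ball, we may assume that $d\sigma\ne0$, that $\mathrm{II}\neq0$, and that the eigenvalues $\kappa_1,\kappa_2$ of $De$ on $e^\perp$ do not vanish. Since $\sigma$ is rational,
\begin{equation}\label{lines}
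\sigma(x+re(x))=\sigma(x)\qquad\text{whenever }x+re(x)\notin I .
\end{equation}

We claim that $\kappa_1\equiv\kappa_2$. Suppose not, and pass to a ball where $\kappa_1\ne\kappa_2$, with principal directions $e_1,e_2$. Fix one of the parallel surfaces $\Sigma$, and consider its focal maps $p_j(x)=x-e(x)/\kappa_j(x)$.

Assume first that $e_j\kappa_j\not\equiv0$ on $\Sigma$ for some $j$. On an open subset of $\Sigma$, the map $p_j$ then has rank two and avoids $I$. Differentiating \eqref{lines} in $x$ and putting $r=-1/\kappa_j(x)$, we get
\[
d\sigma(p_j(x))\circ(1-De/\kappa_j)=d\sigma(x).
\]
Therefore $d\sigma(p_j(x))\ne0$ and $d\sigma(x)e_j=0$. So a line of curvature $\gamma$ in the direction $e_j$ lies in a level set of $\sigma$.

The curve $p_j\circ\gamma$ is regular, has tangent $\pm e$, and has nonzero curvature. By \eqref{lines}, its tangent developable lies in the same level set, which is smooth along $p_j\circ\gamma$. A tangent developable has a cuspidal edge wherever the torsion is nonzero. The curve must therefore be planar. Then the level surface through $\gamma$ is a plane, contrary to $\mathrm{II}\neq0$.

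Thus $e_1\kappa_1=e_2\kappa_2=0$ on $\Sigma$, and both focal sets are curves. By the classical description of the cyclides of Dupin \cite{M,CR}, they are arcs of a pair of focal conics $F_1,F_2$. There are three possibilities: an ellipse and a hyperbola, two parabolas, or a circle and its axis. In the first two, the conics lie in perpendicular planes, share an axis, and each passes through the foci of the other.

The normals of $\Sigma$ form a Zariski dense subset of the family of complex lines joining $F_1$ to $F_2$. So $\sigma$ is constant on a generic line of this family.
\begin{itemize}
\item The ellipse and the hyperbola are disjoint in $\PP^3$. The two parabolas meet only at the point at infinity of their axis, where their tangents differ. Project from a generic point of $\C^3$. By B\'ezout's theorem, four or three distinct lines of the family pass through that point. A binary quadratic form with three null directions is zero, so $\mathrm{II}\equiv0$.
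\item For a circle and its axis, a generic plane through the axis contains two pencils of lines of the family. Hence $\sigma$ is constant on that plane, and again $\mathrm{II}\equiv0$.
\end{itemize}
These contradictions prove the claim.

The parallel surfaces are therefore pieces of spheres with a common center $c$. By \eqref{lines}, $\sigma$ is homogeneous of degree zero about $c$. The radial direction then lies in the kernel of $\mathrm{II}$, so it is the only null direction wherever $\mathrm{II}\ne0$. It follows that $\nabla\delta$ is radial almost everywhere, and $K$ is invariant under all rotations about $c$.
\end{proof}

\begin{remark}\label{sharp}
Let $K\subset\R^3$ be a nonempty compact set that is the closure of its interior and is invariant under rotations about the $x_3$-axis. Choose a smooth invariant function $\varphi\ge0$ with support $K$, and put
\[
f=(x_1+ix_2)\varphi,\qquad g=(x_1-ix_2)\varphi.
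\]
Then $|u|$ depends only on $x_1^2+x_2^2$, $x_3$ and $t$, while $v(x,t)=u(x_1,-x_2,x_3,t)$. So $g$ is a nontrivial partner of $f$. Among compact sets that are closures of their interiors, the supports that force uniqueness in $\R^3$ are thus exactly those without an axis of rotational symmetry.
\end{remark}

\begin{remark}
The Sobolev hypothesis of Theorem \ref{rational} enters only through Proposition \ref{boundary}, and we do not treat general $L^2$ data. Our results give the form of every partner, but they do not list all the data that have a nontrivial one. There are many such data besides the vortices above. If $f$ is any eigenfunction of $-\Delta+|x|^2$, then
\[
|u(x,t)|=(1+t^2)^{-n/4}\big|f\big(x/\sqrt{1+t^2}\big)\big|,
\]
so $\bar f$ is a partner of $f$.
\end{remark}

\end{document}
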